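\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\diag}{diag}

\title[Renormalization of rectangle exchange maps]{Renormalization of Rectangle Exchange Maps and the Cantor Set Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alevy, Kenyon and Yi associated renormalizable \emph{rectangle exchange maps} (REMs) to those products of certain Pisot matrices which satisfy an admissibility condition at every stage. We remove the condition: every product, and indeed every bi-infinite sequence, of their matrices defines a minimal REM with at most seven tiles, and renormalization acts as the shift. We prove their conjecture that the closure of the parameter space of multistage REMs is a Cantor set. In every dimension, we show that a cut-and-project domain exchange map is self-induced exactly when it comes from a number field. The REMs associated to finite products are all weakly mixing.
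\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \term{domain} is a compact set $X\subset\R^d$ which is the closure of its interior $X^\circ$, with $X^\circ$ nonempty and connected. A \term{box} is a domain which is a product of intervals. We study piecewise translations of domains that are defined by lattices. Let $\pi$ and $h$ be the projections of $\R^d\times\R$ onto its two factors. We call $h$ the height.

\begin{defn}\label{def:dem}
A lattice $L\subset\R^{d+1}$ is a \term{cut-and-project lattice} if $h$ is injective on $L$ and $\Gamma=\pi(L)$ is dense in $\R^d$. Its \term{domain exchange map (DEM)} on $X$ is
\[T_{X,L}(p)=p+\pi(\ell),\]
where the \term{step} $\ell$ is the vector of least positive height in $L$ with $p+\pi(\ell)\in X$.
\end{defn}

The points which use a given step form a \term{tile}. We disregard tiles with empty interior. When $X=[0,1]^2$ the tiles are finite unions of rectangles and $T_{X,L}$ is a \term{rectangle exchange map (REM)}. We write $\widehat T|_Y$ for the first return map of $T$ to $Y$.

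\begin{defn}
A DEM $T$ on $X$ is \term{self-induced} if there is a homeomorphism $\phi$ from $X$ onto a proper subset $Y\subset X$ such that $\phi\circ T=\widehat T|_Y\circ\phi$ outside a meagre set.
\end{defn}

The meagre set makes conventions on the boundaries of tiles irrelevant.

Alevy, Kenyon and Yi \cite{AKY} built self-induced REMs from the matrices
\[
M_n=\begin{bmatrix}0&1&0\\0&0&1\\1&-n&n+1\end{bmatrix},\qquad n\ge6.
\]
A product $W=M_{n_r}\cdots M_{n_1}$ has eigenvalues $0<\lambda_1<\lambda_2<1<\lambda_3$. Let $\xi_1=(1,x,x')$ and $\xi_2=(1,y,y')$ be eigenvectors for $\lambda_1$ and $\lambda_2$. The \term{parameter} of $W$ is $(x,x',y,y')\in\R^4$. Put $v_i=(\eta_i\cdot\xi_1,\eta_i\cdot\xi_2)$, where
\begin{align*}
\eta_0&=(-1,1,0),&\eta_1&=(0,1,0),&\eta_2&=(-1,2,0),\\
\eta_3&=(1,-3,1),&\eta_4&=(0,-2,1),&\eta_5&=(1,-2,1),\\
\eta_6&=(0,-1,1),&\eta_7&=(1,-1,1),&\eta_8&=(0,0,1).
\end{align*}
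Only $\eta_0,\dots,\eta_6$ occur as steps in \cite{AKY}. The product $W$ is \term{admissible} if $\xi_1,\xi_2$ are positive and each of $v_0,\dots,v_6$ lies in $(-1,1)^2$, in the quadrant that it occupies when $W$ is a single matrix $M_n$. In that case the REM $T_W$ moves a point by the first of $v_0,\dots,v_6$ which keeps it in the unit square. An admissible product is \term{multistage} if, for every $k\le r$, the conditions on $v_0,\dots,v_6$ persist when each $\xi_j$ is replaced by $M_{n_k}\cdots M_{n_1}\xi_j$, scaled to have first coordinate $1$.

The main results of \cite{AKY} (Theorems 1.7--1.9) say that, for multistage $W$, the map $T_W$ is minimal and returns to itself after $r$ inductions on corner tiles. The hypothesis is restrictive. By \eqref{eq:drop} below it forces $n_{k+1}\ge\frac{29}{39}(n_k-1)$ cyclically, so it already excludes $M_6M_{10}$.

\subsection{Main Results}
Let $\Sigma=\{6,7,\dots\}^{\Z}$, with the shift $(\sigma\n)_k=n_{k+1}$. For $\n\in\Sigma$ consider the recurrence $(u_k,u_{k+1},u_{k+2})^{T}=M_{n_k}(u_{k-1},u_k,u_{k+1})^{T}$, that is,
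\begin{equation}\label{eq:rec}
n_k(u_k-u_{k+1})=u_{k-1}+u_{k+1}-u_{k+2}.
\end{equation}
We will see that it has unique positive solutions $a,b,c$ with $a_0=b_0=c_0=1$ and
\[
x_k:=\frac{a_{k+1}}{a_k}\le\frac14,\qquad \frac{29}{39}\le y_k:=\frac{b_{k+1}}{b_k}<1,\qquad z_k:=\frac{c_{k+1}}{c_k}\ge6
\]
for all $k$. Put $\ell_k=(a_k,b_k,c_k)$. Let $L_\n$ be the lattice with basis $\ell_0,\ell_1,\ell_2$, which we use to identify it with $\Z^3$. Define
\[T_\n=T_{[0,1]^2,L_\n},\qquad t_k=1-y_k,\qquad s_k=y_kt_{k+1}.\]
To a product $W=M_{n_r}\cdots M_{n_1}$ we associate the periodic extension $\n$ of $n_1,\dots,n_r$.

\begin{thm}\label{thm:renorm}
For every $\n\in\Sigma$ the REM $T_\n$ is minimal and has at most seven tiles. Its steps are $\eta_0,\eta_1,\eta_2,\eta_5,\eta_6$, together with
\[
\eta_4\text{ if }s_0<t_0,\quad\eta_8\text{ if }s_0>t_0,\quad\eta_3\text{ if }s_0<2t_0,\quad\eta_7\text{ if }s_0>2t_0.
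\]
The tile of $\eta_0$ is $Y=[1-x_0,1]\times[1-y_0,1]$, and
\[
\widehat T_\n|_Y=\psi^{-1}\circ T_{\sigma\n}\circ\psi,\qquad \psi(p,q)=\Big(\frac{p+x_0-1}{x_0},\frac{q+y_0-1}{y_0}\Big).
\]
If $\n$ is associated to any product $W$, then $T_\n$ has exactly seven tiles and is self-induced on $[1-\lambda_1,1]\times[1-\lambda_2,1]$. If $W$ is admissible, then $T_\n=T_W$.
\end{thm}

The first assertion of the next theorem is Conjecture 6.1 of \cite{AKY}. The second shows that it would be false with ``admissible'' in place of ``multistage''.

\begin{thm}\label{thm:cantor}
The closure in $\R^4$ of the set of parameters of multistage products is a Cantor set. The closure of the set of parameters of admissible products contains an arc.
\end{thm}

We then determine all self-induced maps $T_{X,L}$. Let $K\subset\R$ be a number field of degree $d+1$. Write $K\otimes\R=E\times\R$, where $E$ is the product of the other real and complex completions, and let $u^*\in E$ be the image of $u\in K$. A \term{Galois lattice} is a lattice
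\[\{(Bu^*,\mu u):u\in\mathfrak m\},\]
where $\mathfrak m\subset K$ is a free $\Z$-module of rank $d+1$, $B:E\to\R^d$ is a linear isomorphism and $\mu\neq0$. It is \term{split} if $K$ is totally real and $B$ is diagonal for some ordering of the embeddings.

\begin{thm}\label{thm:class}
Let $X\subset\R^d$ be a domain and $L$ a cut-and-project lattice. Then $T_{X,L}$ is self-induced if and only if it agrees, outside $\partial X+\Gamma$, with $T_{X,L'}$ for a Galois lattice $L'$. Every self-inducing homeomorphism $\phi$ is affine. The ratio of the volumes of $X$ and $\phi(X)$ is an algebraic unit of degree $d+1$, and is a Pisot number if $d=2$.

If $X$ is a box, then $T_{X,L}$ is self-induced on a box if and only if $L'$ can be chosen split.
\end{thm}

\begin{thm}\label{thm:wm}
Let $d\ge2$. If $X$ is a box and $T_{X,L}$ is self-induced on a box, then $T_{X,L}$ is weakly mixing for Lebesgue measure. In particular, $T_\n$ is weakly mixing for every periodic $\n$, and so is every multistage REM.
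\end{thm}

We make no claim about weak mixing for nonperiodic $\n$.

\subsection{Background}
Renormalization schemes for families of polygon exchanges were found by Hooper \cite{H} and Schwartz \cite{S}. Labb\'e \cite{L} extended Rauzy induction to polygon partitions and toral $\Z^2$-rotations. Self-induced domain exchanges with fractal tiles go back to Rauzy \cite{R}.

The closest work is \cite{AKY}, whose statements we number as in the arXiv version. From it we take the construction of $T_{X,L}$, its relation to the vertical flow on a torus, and the idea of renormalizing by a map of lattices that preserves the order of heights (Lemma \ref{lem:induce}). The new ingredient in Theorems \ref{thm:renorm} and \ref{thm:cantor} is the analysis of \eqref{eq:rec}. The multistage condition turns out to be strict convexity of the solution $b$.

Theorem \ref{thm:class} is an analogue of Lagrange's theorem on periodic continued fractions. For interval exchanges over quadratic fields, see Boshernitzan and Carroll \cite{BC}. Harriss, Koivusalo and Walton \cite{HKW} characterized the cut-and-project sets that are substitutional. Their criterion also involves an automorphism of the lattice, but it restricts the window as well. For a polytope, the directions of the faces must be preserved and the vertices must satisfy a rationality condition. Self-induction places no condition on the domain.

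Excluding eigenvalues by locating jumps of an integer cocycle is a classical method for interval exchanges; see Veech \cite{V}. Discontinuous cocycles over two-dimensional rotations are studied by Chevallier and Conze \cite{CC}. The proof of Theorem \ref{thm:wm} is in this tradition. The theorem is false for $d=1$, where quadratic rotations are self-induced.

\section{Constructing REMs from sequences of matrices}

\subsection{First return maps}
The group $\pi(L)$ is dense exactly when no nonzero linear form is integer-valued on $L$ and factors through $\pi$. Equivalently, the vertical axis lies in no proper \emph{rational} subspace, meaning a subspace spanned by vectors of $L$. By Kronecker's theorem the vertical flow on $\R^{d+1}/L$ is then minimal.

Let $L$ be a cut-and-project lattice. Then $\pi$ is injective on $L$, because a group of rank at most $d$ is not dense in $\R^d$. Definition \ref{def:dem} applies to any compact set $X$ with nonempty interior. Indeed, minimality of the flow gives $\tau>0$ such that, for all $p\in\R^d$,
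\begin{equation}\label{eq:tau}
\{h(\ell):\ell\in L,\ p+\pi(\ell)\in X\}\text{ meets every interval of length }\tau.
\end{equation}
So $T_{X,L}$ is defined everywhere and has finitely many steps. The orbit of $p$ consists of all the points $p+\pi(\ell)\in X$, listed in the order of $h(\ell)$. Thus $T_{X,L}$ is a bijection preserving Lebesgue measure. Since $\Gamma$ is dense, the map is ergodic, and on a domain all its orbits are dense. The description of the orbits also gives the following lemma.

\begin{lem}\label{lem:induce}
If $Y\subset X$ is compact with nonempty interior, then the first return map of $T_{X,L}$ to $Y$ is $T_{Y,L}$. If $\phi$ is an affine bijection with linear part $A$, and $\mu>0$, then $\phi\circ T_{X,L}\circ\phi^{-1}=T_{\phi(X),(A\oplus\mu)L}$.\qed
\end{lem}

\subsection{The recurrence}
A positive sequence solves \eqref{eq:rec} exactly when its ratios $\rho_k=u_{k+1}/u_k$ satisfy $n_k(1-\rho_k)=1/\rho_{k-1}+\rho_k(1-\rho_{k+1})$. For $\rho=x$, $\rho=1-t$ and $\rho=1/w$ respectively, this reads
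\begin{align}
x_{k-1}&=\frac1{n_k(1-x_k)-x_k(1-x_{k+1})},\label{eq:x}\\
t_k&=\frac{(1-t_{k-1})^{-1}+t_{k+1}}{n_k+t_{k+1}},\label{eq:t}\\
w_{k+1}&=\frac1{1+n_k(1-w_k)+w_kw_{k-1}}.\label{eq:w}
\end{align}
We also allow the digit $n_k=\infty$, for which the right sides are $0$. The space $\overline\Sigma=\{6,7,\dots,\infty\}^\Z$ is compact and totally disconnected.

\begin{lem}\label{lem:fixed}
For each $\n\in\overline\Sigma$ these systems have unique solutions $x\in[0,\frac14]^\Z$, $t\in[0,\frac{10}{39}]^\Z$ and $w\in[0,\frac16]^\Z$. Each coordinate is continuous in $\n$. If $\tilde t$ belongs to a second sequence $\tilde\n$, then
\begin{equation}\label{eq:comp}
(\tilde t_k-t_k)^+\le\tfrac12\max_{j=k\pm1}(\tilde t_j-t_j)^+\qquad\text{whenever }\tilde n_k\ge n_k.
\end{equation}
\end{lem}

\begin{proof}
Write $n=n_k$. On the stated intervals, the denominator in \eqref{eq:x} is at least $(3n-1)/4>4$, and the one in \eqref{eq:w} is at least $1+5n/6\ge6$. The right side of \eqref{eq:t} increases with $t_{k\pm1}$ and decreases with $n$, so it is at most $1811/7076<10/39$. Thus the right sides define self-maps of the three product spaces. Summing the absolute values of the partial derivatives gives, respectively, at most
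\[
\frac{16(n+5/4)}{(3n-1)^2},\qquad\frac{(39/29)^2+1}{n},\qquad\frac{n+1/6}{(1+5n/6)^2}.
\]
All three are less than $1/2$, so the maps are contractions in the supremum norm. The iterates of $0$ converge uniformly in $\n$, and each coordinate of an iterate is a continuous function of finitely many digits. This proves continuity. Inequality \eqref{eq:comp} follows from the monotonicity and the Lipschitz bound for \eqref{eq:t}.
\end{proof}

We define $y_k=1-t_k$ and $s_k=y_kt_{k+1}$ on all of $\overline\Sigma$. Note that $y_k>5/7$ and $s_k,t_k<2/7$. Equation \eqref{eq:t} gives
\begin{equation}\label{eq:ts}
n_kt_k=\frac1{y_{k-1}}+s_k\quad(n_k<\infty),\qquad s_{k-1}=\frac{1+y_{k-1}s_k}{n_k}.
\end{equation}
Iterating the second formula, we get
\begin{equation}\label{eq:series}
s_k=\frac1{n_{k+1}}+\frac{y_k}{n_{k+1}n_{k+2}}+\frac{y_ky_{k+1}}{n_{k+1}n_{k+2}n_{k+3}}+\cdots.
\end{equation}

\subsection{The lattice}\label{sec:lattice}
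For $\n\in\Sigma$ all the numbers $x_k,t_k,w_k$ are positive. With $z_k=1/w_k$ we obtain the solutions $a,b,c$ of the introduction. Abbreviate their values at $0,1,2$ by
\[\xi_1=(1,x,x'),\qquad\xi_2=(1,y,y'),\qquad\xi_3=(1,z,z').\]
Since $y-x>13/28$ and $z'\ge6z$, the determinant of these vectors satisfies
\[\Delta=(y-x)z'-(z-x)y'+(z-y)x'>z'/4.\]
So $L_\n$ is a lattice. By \eqref{eq:rec}, any three consecutive $\ell_k$ form a basis of it. Hence
\begin{equation}\label{eq:shift}
L_{\sigma^k\n}=\diag(a_k,b_k,c_k)^{-1}L_\n.
\end{equation}

\begin{lem}\label{lem:cp}
For every $\n\in\Sigma$, the lattice $L_\n$ is a cut-and-project lattice.
\end{lem}

\begin{proof}
A linear form which is integer-valued on $L_\n$ and factors through $\pi$ gives an integer solution $u_k=\alpha a_k+\beta b_k$ of \eqref{eq:rec}. The sequences $a,b$ are positive and decreasing, so $u_k$ is constant for large $k$. By \eqref{eq:rec} the constant is $0$, and so the form is zero. Thus $\pi(L_\n)$ is dense.

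Suppose that $\ell=(p,q,0)\in L_\n$, and write $\ell=i_k\ell_k+j_k\ell_{k+1}+m_k\ell_{k+2}$. Cramer's rule gives
\[m_k\,\Delta(\sigma^k\n)=(z_k-y_k)\frac p{a_k}-(z_k-x_k)\frac q{b_k}.\]
We have $\Delta(\sigma^k\n)>z_kz_{k+1}/4$ and $z_{k+1}\ge5n_k/6$, and $a_k\ge b_k$ for $k\le0$. Therefore $|m_k|\le5(|p|+|q|)/(n_kb_k)$ for $k\le0$. As $k\to-\infty$, either $b_k\to\infty$ or $t_k\to0$. In the second case $n_k\ge1/t_k\to\infty$. Hence $m_k=0$ for all sufficiently negative $k$. The recurrence gives $i_{k-1}=m_k$ and $j_{k-1}=i_k-n_km_k$, so $\ell=0$.
\end{proof}

Suppose that $\n$ is associated to a product $W$ of length $r$. By uniqueness, $x_k,y_k,z_k$ have period $r$. So $\xi_1,\xi_2,\xi_3$ are eigenvectors of $W$ with eigenvalues $a_r<b_r<1<c_r$, and our two uses of the notation $\xi_1,\xi_2$ agree. Since $\det W=1$ and $\pm1$ are not eigenvalues, the characteristic polynomial is irreducible over $\Q$. In particular, the entries of each $\xi_j$ are linearly independent over $\Q$.

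\section{The renormalization scheme for arbitrary sequences}

In this section $\n\in\Sigma$, $t=t_0$ and $s=s_0$. Thus $y=1-t$ and $y'=1-t-s$.

\subsection{The possible steps}

\begin{lem}\label{lem:steps}
The vectors $\ell\in L_\n$ with $\pi(\ell)\in(-1,1)^2$ and $0<h(\ell)\le z'$ are among
\[\eta_0,\ \eta_1,\ \dots,\ \eta_7,\ (-1,0,1),\ \eta_8.\]
This list is in order of increasing height.
\end{lem}

\begin{proof}
The heights are
\[z-1,\ z,\ 2z-1,\ z'-3z+1,\ z'-2z,\ z'-2z+1,\ z'-z,\ z'-z+1,\ z'-1,\ z',\]
and they increase because $z\ge6$ and $z'\ge6z$. Let $(i,j,m)\in\Z^3$ be nonzero, and suppose that $p=i+jx+mx'$ and $q=i+jy+my'$ lie in $(-1,1)$. It suffices to show that, up to sign, this vector is on the list or has height greater than $z'$. We may assume $m\ge0$.

\textbf{Case 1:} $m=0$. We may assume $j\ge1$. From $p>-1$ and $q<1$ we get $-1-j/4<i<1-5j/7$. The solutions are $\eta_0,\eta_1,\eta_2$.

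In the remaining cases put $J=-j$. The height is $h=p-J(z-x)+m(z'-x')$. If $J\ge m$, then $q>-1$ and $p<1$ give
\begin{equation}\label{eq:range}
-1+\tfrac57(J-m)<i<1+\tfrac14J,\qquad\text{and hence}\qquad13J<56+20m.
\end{equation}

\textbf{Case 2:} $m=1$. If $J<0$ then $h>z'$. If $J=0$ then $i\in\{-1,0\}$. If $J\ge1$, the solutions of \eqref{eq:range} are $\eta_3,\dots,\eta_7$ and $(2,-5,1)$. The last has $q=-2+4t-s$. But \eqref{eq:ts} gives $6t<3/2+s$, so $q<-1$ and this vector is excluded.

\textbf{Case 3:} $m\ge2$. We have $z'-x'\ge6(z-x)$. So if $J\le5(m-1)$, then $h\ge p+(z'-x')+(z-x)>z'$. If $J\ge5m-4$, the only solution of \eqref{eq:range} is $(2,-6,2)$, whose height is $2-6z+2z'>z'$.
\end{proof}

\begin{lem}\label{lem:adm}
A product $W$ is admissible if and only if its sequence satisfies $s_0<t_0$. It is multistage if and only if $s_k<t_k$ for all $k$.
\end{lem}

\begin{proof}
Since $0<x\le1/4$ and $0<x'\le x/4$, the first coordinates of $v_0,\dots,v_6$ always lie in $(-1,1)$ and have signs $-,+,-,+,-,+,-$. The second coordinates are
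\[-t,\quad1-t,\quad1-2t,\quad-1+2t-s,\quad-1+t-s,\quad t-s,\quad-s.\]
If $s<t$ they lie in $(-1,1)$ and have signs $-,+,+,-,-,+,-$. This includes the case of a single matrix, where $s=yt$. If $s\ge t$, then $v_4\notin(-1,1)^2$. The $k$-th stage is the same computation for $\sigma^k\n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:renorm}}
Minimality follows from Lemma \ref{lem:cp}. Let $X=[0,1]^2$ and $D_i=X\cap(X-v_i)$, where $v_i$ is the projection of $\eta_i\in L_\n$. Then
\begin{align*}
D_0&=[1-x,1]\times[t,1],&D_1&=[0,1-x]\times[0,t],\\
D_2&=[1-2x,1]\times[0,2t],&D_3&=[0,3x-x']\times[1-2t+s,1],\\
D_4&=[2x-x',1]\times[1-t+s,1],&D_5&=X\cap\big([0,2x-x']\times[s-t,1+s-t]\big),\\
D_6&=[x-x',1]\times[s,1],&D_7&=[0,x-x']\times[0,s],\\
D_8&=[0,1-x']\times[0,t+s].
\end{align*}
The corresponding set for $(-1,0,1)$ is $[1-x',1]\times[t+s,1]\subset D_0$. By Lemma \ref{lem:steps}, an interior point of $X$ which lies in some $D_i$ uses the step $\eta_i$ with the least such index.

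The sets $D_0,D_1,D_2$ cover everything outside
\[Q'=[0,2x-x']\times[t,1]\qquad\text{and}\qquad Q''=[2x-x',1-x]\times[t,1].\]
The rectangle $Q'$ is covered by $D_3\cup D_5$ if $s\le2t$, and by $D_5\cup D_8$ otherwise. The rectangle $Q''$ misses $D_7$. It is covered by $D_6$ if $s\le t$, and by $D_6\cup D_8$ otherwise. So the $D_i$ cover $X$, the step $\eta_7$ is not used if $s\le2t$, and $\eta_8$ is not used if $s\le t$. Also, $D_4$ has empty interior if $s\ge t$, and $D_3$ has empty interior if $s\ge2t$.

All the other steps occur. The tiles of $\eta_0$ and $\eta_1$ are $D_0$ and $D_1$, and the tile of $\eta_2$ contains $(1-x,1)\times(0,t)$. Put $I=(2x-x',1/2)$, a nonempty interval. Points near $(0,1/3)$ use $\eta_5$, and points near $I\times\{1/3\}$ use $\eta_6$. If $s<2t$, points near $(0,1)$ use $\eta_3$. If $s<t$, interior points of $Q''$ near $(1-x,1)$ use $\eta_4$. If $s>2t$, the rectangle $(0,x-x')\times(t,s-t)$ uses $\eta_7$. If $s>t$, the rectangle $I\times(t,s)$ uses $\eta_8$.

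The map $\psi$ sends $Y=D_0$ onto $X$ and has linear part $\diag(a_1,b_1)^{-1}$. Lemma \ref{lem:induce} and \eqref{eq:shift} give $\psi\circ\widehat T_\n|_Y\circ\psi^{-1}=T_{\sigma\n}$.

Now let $\n$ come from a product of length $r$. Then $s\ne t$ and $s\neq2t$, because $1,y,y'$ are independent over $\Q$. So there are exactly seven tiles. Each rescaling fixes the corner $(1,1)$, and composing $r$ of them shows that $T_\n$ is self-induced on $[1-a_r,1]\times[1-b_r,1]$. If the product is admissible then $s<t$, the steps are $\eta_0,\dots,\eta_6$, and the rule above is the definition of $T_W$.\qed

\section{Parameter space of multistage REMs}

Call $\n\in\Sigma$ \term{convex} if $s_k<t_k$ for all $k$. This says that $b$ is a strictly convex sequence. Define the continuous map
\[P:\overline\Sigma\to\R^4,\qquad P(\n)=(x_0,\,x_0x_1,\,y_0,\,y_0y_1).\]
By Lemma \ref{lem:adm}, the first set in Theorem \ref{thm:cantor} is the closure $\mathcal C$ of the image of the periodic convex sequences. It is nonempty, since constant sequences are convex. It lies in the compact set $P(\Omega)$, where
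\[\Omega=\{\n\in\overline\Sigma:s_k\le t_k\text{ for all }k\}.\]
We must show that $\mathcal C$ is totally disconnected and has no isolated points.

\subsection{Total disconnectedness}
The \term{future} of $\n$ is $(n_k)_{k\ge1}$. We show that the parameter determines the future, and that for a fixed future $y_0$ lies in a null set.

\begin{lem}\label{lem:future}
For $\n\in\Omega$, the point $P(\n)$ determines the future of $\n$.
\end{lem}

\begin{proof}
We have $t_k=0$ exactly when $n_k=\infty$. So in $\Omega$ every digit after an infinite digit is infinite. Also $x_k=0$ exactly when $n_{k+1}=\infty$. If $x_0=0$ we are done. Otherwise we know $x_0$ and $x_1$. Suppose that $x_k\ne0$ and $x_{k+1}$ are known. By \eqref{eq:x},
\[n_{k+1}-\frac1{x_k(1-x_{k+1})}=\frac{x_{k+1}(1-x_{k+2})}{1-x_{k+1}}\in[0,\tfrac13].\]
This determines the integer $n_{k+1}$. If $x_{k+1}=0$, all later digits are infinite. If not, the equation also determines $x_{k+2}$, and we continue.
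\end{proof}

\begin{lem}\label{lem:contract}
Suppose that $\n,\tilde\n\in\overline\Sigma$ agree at all indices greater than $k$. If $t_k\ge\tilde t_k$, then $s_k\le\tilde s_k$. If $n_k=\tilde n_k<\infty$, then
\[|t_k-\tilde t_k|\le\frac{|t_{k-1}-\tilde t_{k-1}|}{n_k\,y_{k-1}\,\tilde y_{k-1}}.\]
\end{lem}

\begin{proof}
Assume $t_k\ge\tilde t_k$. Taking the supremum of \eqref{eq:comp} over the indices greater than $k$ shows that $t_j\ge\tilde t_j$ for all $j\ge k$. Then \eqref{eq:series} gives $s_k\le\tilde s_k$. If $n_k=\tilde n_k<\infty$, it follows from \eqref{eq:ts} that $0\le n_k(t_k-\tilde t_k)\le1/y_{k-1}-1/\tilde y_{k-1}$. The case $t_k\le\tilde t_k$ is symmetric.
\end{proof}

So a digit $n$ in the past contracts by a factor of about $1/n$. The sum of these factors diverges, and we have to use the constraint defining $\Omega$. For $\n\in\Omega$ with $n_{k+1}<\infty$, \eqref{eq:ts} gives
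\begin{equation}\label{eq:drop}
n_{k+1}\ge\frac1{s_k}\ge\frac1{t_k}\ge(n_k-1)y_{k-1}.
\end{equation}
The first inequality is strict if $n_{k+2}<\infty$. For real $R\ge3.9$ and an integer $n\ge6$, put
\[\Phi_n(R)=\max\Big\{3.9,\ (n-1)\Big(1-\frac1R\Big)\Big\},\qquad H(R)=\Big(\frac R{R-1}\Big)^2.\]
The next lemma is proved in the Appendix.

\begin{lem}\label{lem:weight}
There is a positive nonincreasing function $G$ on $[3.9,\infty)$ such that, for every $R\geq 3.9$,
\[\sum_{n\ge6,\ n>R}\frac{H(\Phi_n(R))}{n}\,G(\Phi_n(R))\le0.99\,G(R).\]
\end{lem}

\begin{lem}\label{lem:null}
The values of $t_0$ on the sequences in $\Omega$ with a given future form a set of Lebesgue measure zero.
\end{lem}

\begin{proof}
There are countably many choices of $n_0$, so we may fix it as well. If $n_0=\infty$ then $t_0=0$. Assume $n_0<\infty$. Then all earlier digits are finite. Let $Z$ be the set of values of $t_0$.

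Fix $N\ge1$. To a word $(n_{-N},\dots,n_{-1})$ attach the numbers
\[R_{-N-1}=3.9,\qquad R_k=\Phi_{n_k}(R_{k-1})\quad(-N\le k\le-1).\]
Suppose that one of our sequences has this word in these positions. Since $1/t_k\ge3.9$ always, \eqref{eq:drop} gives $1/t_k\ge R_k$ by induction. In particular $y_k^{-2}\le H(R_k)$. Using \eqref{eq:drop} again,
\begin{equation}\label{eq:words}
n_k>R_{k-1}\quad(-N\le k\le-1),\qquad n_0\ge R_{-1}.
\end{equation}
By Lemma \ref{lem:contract}, the values of $t_0$ on our sequences with this word form a set of diameter at most
\[\prod_{k=-N}^{0}\frac{H(R_{k-1})}{n_k}\le\prod_{k=-N}^{-1}\frac{H(R_k)}{n_k},\]
where we used $H(3.9)<n_0$. Multiply by $G(R_{-1})/G(n_0)\ge1$ and sum over the words satisfying the first condition in \eqref{eq:words}. Apply Lemma \ref{lem:weight} to the sum over $n_{-1}$, then to the sum over $n_{-2}$, and so on. The outer measure of $Z$ is therefore at most $0.99^N\,G(3.9)/G(n_0)$. Let $N\to\infty$.
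\end{proof}

By Lemma \ref{lem:future}, the future is a function on $P(\Omega)$. It is continuous, because $\Omega$ is compact. So it is constant on each connected subset of $P(\Omega)$. On such a subset $t_0=1-y_0$ is also constant, by Lemma \ref{lem:null}. By Lemma \ref{lem:contract}, so is $y_0y_1=y_0-s_0$. The future determines $x_0$ and $x_1$ through \eqref{eq:x}. Hence the subset is a point, and $\mathcal C$ is totally disconnected.

\subsection{There are no isolated points}
Put $f_k=t_k-s_k$, so that $b_kf_k=b_k-2b_{k+1}+b_{k+2}$. Subtract the equation \eqref{eq:rec} for $b$ at index $k+1$ from the one at index $k$, and divide by $b_k$. For $\n\in\Sigma$ this gives
\begin{equation}\label{eq:f}
(n_k-1)f_k=\frac{f_{k-1}}{y_{k-1}}+y_kf_{k+1}+(n_{k+1}-n_k+1)s_k.
\end{equation}
This equation has a maximum principle.

\begin{lem}\label{lem:max}
Let $\n\in\Sigma$. Suppose that for each $k$ either $f_k>0$ or $n_{k+1}\ge n_k-1$. Then $\n$ is convex.
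\end{lem}

\begin{proof}
Suppose that $\mu=\inf f_k<0$. Wherever $f_k\le0$, equation \eqref{eq:f} gives $f_k\ge\frac15(\frac{39}{29}+1)\mu>\mu/2$. This contradicts the definition of $\mu$, so $f\ge0$. If $f_k=0$, the three terms on the right of \eqref{eq:f} are nonnegative and must vanish. Then $f_{k+1}=0$ and $n_{k+1}=n_k-1$. Repeating the argument makes the digits decrease forever, which is impossible.
\end{proof}

\begin{lem}\label{lem:splice}
Let $\n$ be convex, and let $m$ be an integer larger than all its digits. Obtain $\n^-$ from $\n$ by setting $n_k=6$ for $k\le0$. Obtain $\n^+$ from $\n$ by setting $n_k=m$ for $k\ge1$. Then $\n^-$ and $\n^+$ are convex.
\end{lem}

\begin{proof}
Superscripts will indicate the sequence. Taking suprema in \eqref{eq:comp} gives $t_k^+\le t_k\le t_k^-$ for all $k$. For $k\ge0$, Lemma \ref{lem:contract} gives $s_k^-\le s_k$, so $f_k^-\ge f_k>0$. Lemma \ref{lem:max} now applies to $\n^-$.

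Put $\delta_k=t_k-t_k^+\ge0$. For $k\le0$ we have $\delta_k\le\frac12\max(\delta_{k-1},\delta_{k+1})$ by \eqref{eq:comp}. Taking the supremum over the indices at most $k$ gives $\delta_k\le\delta_{k+1}/2$. Therefore, for $k\le0$,
\[f_k^+-f_k=y_k^+\delta_{k+1}-(1+t_{k+1})\delta_k\ge\Big(\frac57-\frac9{14}\Big)\delta_{k+1}\ge0.\]
So Lemma \ref{lem:max} applies to $\n^+$ too.
\end{proof}

Let $\n$ be convex and periodic, with period word $\mathbf u=n_1\cdots n_r$, and choose $m$ as in Lemma \ref{lem:splice}. The sequence
\[\n^*=(\dots,m,m,m-1,m-2,\dots,7,6,6,\dots)\]
is convex by Lemma \ref{lem:max}. The shifts of $\n,\n^-,\n^+,\n^*$, together with the constant sequences $6$ and $m$, form a compact shift-invariant set on which $f_0>0$. By uniform continuity there is $N_0$ such that $f_0>0$ for every sequence which agrees on $[-N_0,N_0]$ with a member of this set.

Consider the periodic sequence with period word
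\[\mathbf u^{N}\;m^N\,(m-1)(m-2)\cdots7\;6^N\;\mathbf u^{N},\]
starting at index $1$. Here exponents denote repetition. If $N>2N_0$, each of its blocks of length $2N_0+1$ occurs in $\n^+$, $\n^*$ or $\n^-$. So it is convex. As $N\to\infty$ these sequences tend to $\n$, and their parameters tend to $P(\n)$. Their futures contain $m$, so their parameters differ from $P(\n)$ by Lemma \ref{lem:future}.

The points $P(\n)$ are dense in $\mathcal C$, so $\mathcal C$ has no isolated points. It is also nonempty, compact and totally disconnected. Hence it is a Cantor set.

\subsection{Admissible products}
Set $n_k=100$ for $k\ge1$, and prescribe any $t_0\in[\frac1{20},\frac16]$. By the contraction in Lemma \ref{lem:fixed}, the equations \eqref{eq:t} with $k\ge1$ have a unique solution $t_1,t_2,\ldots\in[0,\frac{10}{39}]$, and it is continuous in $t_0$.

We now choose the past. Suppose that $k\le0$, and that $t_k\in(0,\frac16]$ and $t_{k+1}$ are known. Let $n_k$ be the least integer with $n_kt_k-s_k>1$, and define $t_{k-1}$ by $(1-t_{k-1})^{-1}=n_kt_k-s_k$. This number lies in $(1,1+t_k]$, so $0<t_{k-1}<t_k$. Also $n_k>1/t_k\ge6$. By induction we get $\n\in\Sigma$ whose solution of \eqref{eq:t} has the prescribed value $t_0$.

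As $t_0$ varies, $P(\n)$ traces an arc. By \eqref{eq:series}, $s_0\le1/99<t_0$. So for large $N$, a periodic sequence which agrees with $\n$ on $[-N,N]$ comes from an admissible product. The parameters of these products tend to $P(\n)$. This completes the proof of Theorem \ref{thm:cantor}.\qed

\section{Self-induced DEMs}

\subsection{Proof of Theorem \ref{thm:class}}\label{sec:class}
Let $L'$ be a Galois lattice. The smallest rational subspace containing the vertical axis is invariant under multiplication by $K$, so it is the whole space. The height is clearly injective, so $L'$ is a cut-and-project lattice. By Dirichlet's unit theorem, the order $\{u\in K:u\mathfrak m\subset\mathfrak m\}$ has a unit $\lambda>1$ whose images under all other embeddings have modulus less than $1$. Multiplication by $\lambda$ is an automorphism $A\oplus\lambda$ of $L'$ with $A^k\to0$. For large $k$, a translate of $A^kX$ lies in $X^\circ$. By Lemma \ref{lem:induce}, $T_{X,L'}$ is self-induced on that translate. If $L'$ is split, then $A$ is diagonal and maps boxes to boxes.

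Conversely, let $T=T_{X,L}$ be self-induced by $\phi:X\to Y$. By invariance of domain, $\phi(X^\circ)$ is open, so $\widehat T|_Y=T_{Y,L}$. Call $p\in X$ \emph{good} if its orbit avoids the exceptional meagre set. Good points are dense, and they satisfy $\phi(T^jp)=T_{Y,L}^j\phi(p)$ for all $j\in\Z$.

\textbf{Step 1:} $\phi$ is affine. Fix $\gamma=\pi(\ell)\in\Gamma$. If $p$ and $p+\gamma$ lie in $X$, then $p+\gamma=T^jp$. Here $|j|$ is at most the number of lattice points in $(X-X)\times[-|h(\ell)|,|h(\ell)|]$. Since $T_{Y,L}$ has finitely many steps, $\phi(p+\gamma)-\phi(p)$ lies in a fixed finite subset of $\Gamma$ for all such good $p$. By continuity, this difference is $\Gamma$-valued and locally constant on $X^\circ\cap(X^\circ-\gamma)$.

Suppose that the ball of radius $2\epsilon$ about $p_0$ lies in $X^\circ$. Then
\[\phi(p+\gamma)-\phi(p)=\phi(p_0+\gamma)-\phi(p_0)\qquad(|p-p_0|<\epsilon,\ |\gamma|<\epsilon).\]
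This holds for $\gamma\in\Gamma$, and hence for $\gamma\in\R^d$ by density. So $v\mapsto\phi(p_0+v)-\phi(p_0)$ is continuous and additive near $0$, and therefore linear near $0$. As $X^\circ$ is connected, $\phi$ is affine. Let $A$ be its linear part.

\textbf{Step 2:} $A$ lifts to an automorphism of $L$. By Step 1, $A\gamma\in\Gamma$ for small $\gamma\in\Gamma$. For a good point $p\in X^\circ$, the map $\phi$ sends $(p+\Gamma)\cap X$ onto $(\phi(p)+\Gamma)\cap Y$. So $A^{-1}\gamma\in\Gamma$ for small $\gamma\in\Gamma$ as well. A dense subgroup of $\R^d$ is generated by its small elements, so $A\Gamma=\Gamma$. Hence there is a linear map $\widehat A$ with $\widehat AL=L$ and $\pi\widehat A=A\pi$.

The vertical axis is an eigenline of $\widehat A$. Its eigenvalue $\lambda$ is a unit with $|\lambda\det A|=1$. Since $Y$ is a proper closed subset of a domain, $|\det A|<1$, and so $|\lambda|>1$. Since $A(X-X)\subset X-X$, the eigenvalues of $A$ have modulus at most $1$. Thus $\lambda$ is a simple and strictly dominant eigenvalue of $\widehat A$.

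Let $g$ be the minimal polynomial of $\lambda$. The kernel of $g(\widehat A)$ is a rational subspace containing the vertical axis, so it is $\R^{d+1}$. As $\lambda$ is simple, $g$ is the characteristic polynomial of $\widehat A$. So $\lambda$ has degree $d+1$. If $d=2$, no conjugate has modulus $1$, since an irreducible cubic cannot be reciprocal.

\textbf{Step 3:} change of height. The limit $h'=\lim\lambda^{-k}h\circ\widehat A^k$ exists. It agrees with $h$ on the vertical axis and satisfies $h'\widehat A=\lambda h'$. The lattice vectors in its kernel span a proper invariant rational subspace. Since $g$ is irreducible, $h'$ is injective on $L$. So $L'=\{(\pi(\ell),h'(\ell)):\ell\in L\}$ is a cut-and-project lattice, and it is invariant under $A\oplus\lambda$.

Let $\ell\in L$ be nonzero with $\pi(\ell)\in X^\circ-X^\circ$. Choose a good point $p$ with $p$ and $p+\pi(\ell)$ in $X^\circ$, and write $p+\pi(\ell)=T^jp$. Then $\phi(p)+\pi(\widehat A\ell)=T_{Y,L}^j\phi(p)$. So $h(\ell)$ and $h(\widehat A\ell)$ both have the sign of $j$. Since $A$ maps $X^\circ-X^\circ$ into itself, all the numbers $h(\widehat A^k\ell)$ with $k\ge0$ have this sign. As $h'(\ell)\ne0$, it follows that $\lambda>0$ and that $h'(\ell)$ has the sign of $h(\ell)$. Thus $h$ and $h'$ put every orbit contained in $X^\circ$ in the same order. So $T=T_{X,L'}$ outside $\partial X+\Gamma$. The ratio of the volumes of $X$ and $Y$ is $\lambda$.

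\textbf{Step 4:} $L'$ is a Galois lattice. Let $K=\Q(\lambda)$ and fix a nonzero $\ell\in L'$. For rational polynomials $q$, the map $q(\lambda)\mapsto q(A\oplus\lambda)\ell$ is an isomorphism from $K$ onto $\Q L'$. It extends to an isomorphism $K\otimes\R\to\R^{d+1}$ which carries multiplication by $\lambda$ to $A\oplus\lambda$. Since $\lambda$ is not an eigenvalue of $A$, it maps $E$ to $\R^d$ and the factor $\R$ to the vertical axis. So $L'$ is a Galois lattice.

Finally, if $X$ and $Y$ are boxes, then $A$ permutes the coordinate axes. After replacing $\phi$ by an iterate, we may assume that $A$ is diagonal. The conjugates of $\lambda$ are then real, and the eigenlines of $A$ are the coordinate axes. So $L'$ is split.\qed

\subsection{Proof of Theorem \ref{thm:wm}}
The set $\partial X+\Gamma$ is null. By Theorem \ref{thm:class} and a diagonal rescaling, we may therefore assume that $X=[0,1]^d$ and that $L$ is a split Galois lattice. The product of the coordinates of a vector in $L$ is a fixed multiple of the norm of an element of $\mathfrak m$. So there is $\nu>0$ such that
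\begin{equation}\label{eq:norm}
|\ell^{(1)}\cdots\ell^{(d)}h(\ell)|\ge\nu\qquad\text{for all nonzero }\ell\in L.
\end{equation}
The unit $\lambda$ from the start of Section \ref{sec:class} gives vectors $g_k\in L$ with $\pi(g_k)\to0$ and heights $V_k=\lambda^kV_0>0$. Choose $\kappa>0$ with $2^{d+1}\lambda\kappa<\nu$, and put $\delta_k=\kappa/V_k$. By \eqref{eq:norm},
\begin{equation}\label{eq:empty}
L\cap\big([-2\delta_k,2\delta_k]\times[-2,2]^{d-1}\times[-2V_{k+1},2V_{k+1}]\big)=\{0\}.
\end{equation}
For $Z\subset\R^d$ put
\[N_k(p,Z)=\#\{\ell\in L:0<h(\ell)\le V_k,\ p+\pi(\ell)\in Z\}.\]

Suppose that $F\circ T=\zeta F$ for a nonzero $F\in L^2(X)$. By ergodicity we may assume $|F|=1$, and it suffices to prove $\zeta=1$. If $p$ and $p+\pi(g_k)$ lie in $X$, then $T^{N_k(p,X)}p=p+\pi(g_k)$. Translation is continuous in $L^1$, so $\zeta^{N_k(p,X)}\to1$ in measure on $X$.

Let $e=(1,0,\dots,0)$ and $S_k=[-\delta_k,0]\times[0,1]^{d-1}$. For large $k$ and almost every $p$,
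\[U_k(p):=N_k(p+\delta_ke,X)-N_k(p,X)=N_k(p,S_k)-N_k(p,S_k+e).\]
Since $\delta_k\to0$, we also have $\zeta^{U_k}\to1$ in measure. We will show that, for infinitely many $k$, we have $U_k=1$ on a set whose measure is bounded away from zero. This forces $\zeta=1$.

By \eqref{eq:empty}, both counts on the right are at most $1$. If both equal $1$, the difference $\omega$ of the two lattice vectors satisfies
\[|\omega^{(1)}-1|\le\delta_k,\qquad|\omega^{(i)}|\le1\quad(2\le i\le d),\qquad|h(\omega)|\le V_k.\]
Call a lattice vector with these properties \emph{$k$-exceptional}. By \eqref{eq:empty} there is at most one for each $k$. For the same reason, if there is one for $k$ and one for $k+1$, then they coincide.

If there are infinitely many $k$ with no exceptional vector, restrict to those $k$ and put $I=[0,1]$. Otherwise a single vector $\omega\neq0$ is $k$-exceptional for all large $k$. By \eqref{eq:norm} we have $\omega^{(2)}\ne0$, and we put
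\[I=\{u\in[0,1]:u+\omega^{(2)}\notin[0,1]\}.\]
In both cases $I$ has positive length. Let $S_k'$ be the set of points of $S_k$ whose second coordinate lies in $I$. By the choice of $I$, if $N_k(p,S_k')=1$ then $N_k(p,S_k+e)=0$. So $U_k(p)=1$ for almost all such $p$. By \eqref{eq:tau}, the set of these $p\in X$ has measure
\begin{align*}
\int_XN_k(p,S_k')\,dp&=\int_{S_k'}\#\{\ell\in L:0<h(\ell)\le V_k,\ q-\pi(\ell)\in X\}\,dq\\
&\ge\delta_k|I|\lfloor V_k/\tau\rfloor.
\end{align*}
The last expression tends to $\kappa|I|/\tau>0$. Hence $\zeta=1$. The statement about $T_\n$ follows from Theorem \ref{thm:renorm}.\qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
Let $G$ take the values $119,\,102,\,60,\,29$ on $[3.9,5)$, $[5,6)$, $[6,7)$, $[7,8)$ respectively, and the value $13\cdot2^{8-j}$ on $[j,j+1)$ for each integer $j\ge8$. Write $S(R)$ for the sum in the lemma and $R'=\Phi_n(R)$. The function $S$ is nonincreasing, because $\Phi_n$ is nondecreasing and $H,G$ are nonincreasing. So it suffices to consider $R=3.9$ and the integers $R\ge5$.

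Fix $R$ and an integer $j\ge8$. Since $\frac12<1-\frac1R<1$, at most two values of $n$ have $R'\in[j,j+1)$, and they satisfy $n\ge j+2$. For these $n$,
\[\frac{H(R')}n\le\frac{H(j)}{j+2}\le\begin{cases}32/245,&j=8,\\81/704,&j\ge9.\end{cases}\]
Summing a geometric series, we see that for $j\ge9$ the terms with $R'\ge j$ contribute at most $\frac{81}{176}G(j)$. For $j=9$ this is less than $3$.

If $R\ge9$ is an integer, then $n\ge R+1$ gives $R'\ge R-1$. As $G(R-1)=2G(R)$,
\[S(R)\le\Big(\frac{128}{245}+\frac{81}{176}\Big)G(R)<0.99\,G(R).\]

Five values of $R$ remain. Each entry of the table is the sum of $H(R')/n$, rounded up, over those $n$ for which $R'$ lies in the given interval. The values of $n$ are shown in parentheses.
\[
\begin{array}{c|ccccc}
R&[3.9,5)&[5,6)&[6,7)&[7,8)&[8,9)\\\hline
3.9&.539\ (6,7)&.353\ (8,9)&.139\ (10)&.122\ (11)&.206\ (12,13)\\
5&.525\ (6,7)&.186\ (8)&.157\ (9)&.135\ (10)&.225\ (11,12)\\
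6&&.406\ (7,8)&.154\ (9)&.134\ (10)&.118\ (11)\\
7&&&.333\ (8,9)&.133\ (10)&.117\ (11)\\
8&&&&.283\ (9,10)&.116\ (11)
\end{array}
\]
Weight the columns by $119,102,60,29,13$, and add $3$ for the terms with $R'\ge9$. This gives the following bounds.
\[
\begin{array}{c|ccccc}
R&3.9&5&6&7&8\\\hline
\text{upper bound for }S(R)&117.703&100.707&59.072&28.358&12.715\\
0.99\,G(R)&117.81&100.98&59.4&28.71&12.87
\end{array}
\]
In each case $S(R)\le0.99\,G(R)$.
\end{proof}

\end{document}
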